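\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\NNo}{{\mathbb{N}_0}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\tmf}{\mathrm{tmf}}
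\newcommand{\Momeul}{\mathrm{Mom}^{\mathrm{Euler}}_{\geq 2m}}
\newcommand{\Momzero}{\mathrm{Mom}^{(0)}_{\geq 2m}}
\newcommand{\Momzerofour}{\mathrm{Mom}^{(0)}_{\geq 4}}
\newcommand{\Rmer}{R^{\mathrm{mer}}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\ord}{\operatorname{ord}}

\title[Rigidity of Kummer congruences and $\Einf$-orientations]{Rigidity of simultaneous Kummer congruences and the growth of $\Einf$-orientations of KO and tmf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Naumann and J.~Sprang parametrized the $\Einf$-Spin and $\Einf$-String orientations of KO by sequences of integers, and asked for a natural condition that singles out the $\hat A$-genus. We show that $\hat A$ is the only orientation whose characteristic series has radius of convergence greater than $R_0=\prod_p p^{-1/(p-1)^2}=0.2931\ldots$. The constant is optimal: every radius in $[0,R_0]$ occurs uncountably often, and at radius $R_0$ the circle of convergence is always a natural boundary. For tmf, the Witten genus is, up to torsion, the only orientation whose characteristic series converges at the cusp, and we find the slowest possible rate of divergence of the others.

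These results rest on a sharp growth theorem for integer sequences which satisfy the Kummer congruences at every prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\hat A$-genus and the Witten genus both come from maps of $\Einf$-ring spectra. The first is realized by the Atiyah--Bott--Shapiro orientation $\MSpin\to\KO$ of \cite{ABS}, which is $\Einf$ by \cite{Joa}. The second is realized by the orientation $\MString\to\tmf$ of M.~Ando, M.J.~Hopkins and C.~Rezk \cite{AHR}. One would like to know how far this structure determines the two genera. By \cite{AHR}, an $\Einf$-map $f\colon\MSpin\to\KO$ is determined up to homotopy by its characteristic series
\[
 K_f(x)=\exp\Big(2\sum_{k\ge2}b_k(f)\frac{x^k}{k!}\Big),
\]
and the sequences $(b_k(f))$ that occur are cut out by Kummer congruences at all primes. For $f=\hat A$ the series is $(x/2)/\sinh(x/2)$, with radius of convergence $2\pi$.

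N.~Naumann and J.~Sprang solved these congruences. Their main theorem \cite[Thm.~3.1.3]{NS} gives bijections of $\ZZ^\NNo$ with $\pi_0\Einf(\MSpin,\KO)$ and with $\pi_0\Einf(\MString,\KO)$, so $\hat A$ is one of uncountably many orientations. From a computation of the first terms they observe that the other solutions grow rapidly, and in their introduction they pose the problem of finding natural conditions which force $f$ to be $\hat A$. The criterion of \cite{AHR} has since been used to identify a geometrically defined orientation from its full characteristic series \cite{Are}, and to exclude $p$-typical complex orientations at a fixed prime \cite{Suk}. We know of no earlier theorem on the asymptotic growth of the solutions.

Our main result refines the classification of \cite{NS} by determining this growth. Put
\[
 R_0:=\prod_{p\text{ prime}}p^{-1/(p-1)^2}=0.2931\ldots,\qquad 1/R_0=3.4108\ldots.
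\]
In Theorem~\ref{thm:main} we construct a bijection
\[
 \ZZ^\NNo\xrightarrow{\ \cong\ }\pi_0\Einf(\MSpin,\KO),\qquad \ell\longmapsto f_\ell,
\]
with $f_0=\hat A$, such that for \emph{every} $\ell\neq0$ the radius of convergence of $K_{f_\ell}$ equals
\[
 \frac{R_0}{\max\big(1,\ \limsup_{n}|\ell_n|^{1/2n}\big)}.
\]
The same holds for $\MString$. So the set of radii of convergence is exactly $[0,R_0]\cup\{2\pi\}$, and convergence on a disc of radius greater than $R_0$ characterizes $\hat A$. This answers the problem of \cite{NS} with the best possible constant. At the endpoint there is a dichotomy of P\'olya--Carlson type: if $K_f$ converges for $|x|<R_0$, then either $f=\hat A$ or the circle $|x|=R_0$ is a natural boundary (Theorem~\ref{thm:rigidKO}). The $\hat A$-genus is also characterized by the condition $\limsup_n|f(\mathbb{CP}^n)|^{1/n}<1/R_0$, again with the optimal constant (Theorem~\ref{thm:CP}). For tmf the gap is wider. After evaluation at the cusp, the characteristic series of every orientation that does not induce the Witten genus diverges, and Theorem~\ref{thm:tmf} gives the exact rate.

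The arithmetic behind these statements concerns integer sequences $(b_k)$ such that, for every prime $p$, the numbers $(1-p^{k-1})b_k$ are the moments of a measure on $\Zp^*$. By \cite{NS}, each term is determined by the earlier ones up to a modulus, and this modulus has size $k!\,R_0^{-k+o(k)}$. It follows easily that uncountably many solutions have this size and that at most countably many are exponentially smaller. The real problem is to show that only the zero sequence is exponentially smaller (Theorem~\ref{thm:rigid}). The classical rationality theorem of P\'olya \cite{Pol} gives such a statement with $1$ in place of $R_0$.

The closest analogue is Ruzsa's conjecture on integer sequences with $a_{n+m}\equiv a_n \bmod m$. There the moduli have size $e^{n+o(n)}$, and a sequence which is exponentially smaller should be a polynomial \cite{Hal,Ruz}. A.~Perelli and U.~Zannier \cite{PZ} proved that such a sequence has a generating series which satisfies a linear differential equation; see \cite{Zan,Del} for the partial results on the conjecture itself. We borrow their plan of producing a differential equation from Siegel's lemma and extrapolation. The use of a holomorphic parametrization which need not be injective follows Y.~Andr\'e \cite{And} and F.~Calegari, V.~Dimitrov and Y.~Tang \cite{CDT}. Two further ingredients are needed here. The Euler factors prevent extrapolation with a single auxiliary function, so we use a family of them, with carefully chosen unequal orders of vanishing. Then a monodromy argument at one large prime shows that the differential equation leaves only the trivial solutions.

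The paper is organized as follows. Section~\ref{sec:kummer} sets up the generating series. Sections~\ref{sec:interp} and~\ref{sec:chain} contain the $p$-adic estimates. We obtain the differential equation in Section~\ref{sec:ode} and prove the rigidity theorem in Section~\ref{sec:rigid}. Section~\ref{sec:moduli} applies it to the groups of sequences studied in \cite{NS}. The consequences for KO are drawn in Sections~\ref{sec:KO} and~\ref{sec:CP}, and those for tmf in Section~\ref{sec:tmf}.

\section{The growth of simultaneous Kummer congruences}

\subsection{Kummer sequences and their generating series}\label{sec:kummer}

We write $v_p$ for the valuation with $v_p(p)=1$. All $p$-adic measures take values in $\Zp$. A function $U\colon\NNo\to\Zp$ is a \emph{moment sequence at $p$} if there is a measure $u$ on $\Zp^*$ with
\[
 U(k)=\int_{\Zp^*}t^k\,du(t)\qquad(k\ge0).
\]
For each $j$ the space $t^j\Qp[t]$ is dense in the continuous functions on $\Zp^*$, so $u$ is determined by any tail of $U$.

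\begin{defin}
Let $\lambda=(\lambda_p)_p$ with $\lambda_p\in p\Zp$ for every prime $p$. A sequence of integers $(b_k)_{k\ge0}$ is a \emph{Kummer sequence of type $\lambda$} if $k\mapsto(1-\lambda_pp^k)b_k$ is a moment sequence at $p$ for every $p$. Its \emph{generating series} is $g(x):=\sum_{k\ge0}b_kx^k/k!$.
\end{defin}

In the applications, either $\lambda_p$ is a fixed power of $p$ for all $p$, or $\lambda=0$. We measure growth by an invariant which also takes analytic continuation into account.

\begin{defin}
Let $\phi$ be a holomorphic function on the open unit disc with $\phi(0)=0$ and $\phi'(0)\ne0$. A series $g\in\CC\llbracket x\rrbracket$ is \emph{$\phi$-meromorphic} if $g\circ\phi$ is the Taylor series of a meromorphic function on that disc. Let $\Rmer(g)\in[0,\infty]$ be the supremum of $|\phi'(0)|$ over all such $\phi$, or $0$ if there is none. Let $R(g)$ be the radius of convergence of $g$.
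\end{defin}

Linear maps $\phi$ show that $R(g)\le\Rmer(g)$. For fixed $\phi$, the $\phi$-meromorphic series are convergent and form a ring. This ring is closed under $d/dx$ and under inverting series with non-zero constant term. It contains every meromorphic function on $\CC$ which is regular at $0$.

We use the coordinate $T=e^x$ alongside $x$, and put $D:=T\,d/dT=d/dx$. Note that $D$ preserves $\ZZ\llbracket T-1\rrbracket$.

\begin{lem}\label{lem:F}
Let $(b_k)$ be a Kummer sequence of type $\lambda$, with measures $u_p$ on $\Zp^*$ and generating series $g$. Put $F(T):=g(\log T)$. For every prime $p$ we have:
\begin{enumerate}
\item There is a measure $\mu_p$ on $\Zp$ with moments $b_k$ such that $\mu_p=u_p+\lambda_p\,p_*\mu_p$, where $p_*$ is push-forward along $t\mapsto pt$.
\item $F(T)=\int_{\Zp}T^t\,d\mu_p(t)$, and $F\in\ZZ\llbracket T-1\rrbracket$.
\item On the $p$-adic disc $|T-1|_p<1$,
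\begin{equation}\label{eq:trace}
 \sum_{\zeta^p=1}F(\zeta T)=p\lambda_pF(T^p).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
The series $\mu_p:=\sum_{j\ge0}\lambda_p^j(p^j)_*u_p$ converges and satisfies the stated identity. Its $k$-th moment is $\sum_j(\lambda_pp^k)^j(1-\lambda_pp^k)b_k=b_k$. This proves (a) and the first claim of (b). The coefficient of $(T-1)^n$ in $F$ is a rational number which equals $\int\binom tn\,d\mu_p\in\Zp$ for every $p$, so it is an integer. For (c), note that $\sum_\zeta\zeta^t$ is $p$ times the characteristic function of $p\Zp$, and that $\mu_p$ restricts to $\lambda_p\,p_*\mu_p$ on $p\Zp$.
\end{proof}

\subsection{Interpolation of moments}\label{sec:interp}

In this subsection and the next, $p$ is a fixed prime, $v:=v_p$ and
\[
 \gamma:=\frac{p}{(p-1)^2}=\frac1{p-1}+\frac1{(p-1)^2}.
\]
An \emph{interval} is a set of consecutive integers. We show that a moment sequence which is small on one or two long intervals is small everywhere.

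\begin{lem}\label{lem:interp}
There is a constant $c$, depending only on $p$, with the following property. Let $X\ge2$, let $I\subseteq[0,X]$ be a union of at most two intervals, and let $U$ be a moment sequence at $p$. Then for all $k\ge0$
\[
 v(U(k))\ \ge\ \min\Big(\gamma|I|,\ \min_{i\in I}v(U(i))\Big)-c\log X.
\]
\end{lem}
\begin{proof}
Implied constants depend only on $p$. Put $(e,\kappa):=(p-1,1)$ for odd $p$ and $(e,\kappa):=(2,3)$ for $p=2$, and let $Q:=1+p^\kappa$. Then $t^e\in Q^{\Zp}$ for all $t\in\Zp^*$, and
\[
 v(Q^y-Q^j)=\kappa+v(y-j),\qquad \frac1e\Big(\kappa+\frac1{p-1}\Big)=\gamma .
\]
Write $k=k'+ey$ with $0\le k'<e$, and let $J:=\{j\mid k'+ej\in I\}$. This is a union of at most two intervals in $[0,X]$, and $|J|\ge|I|/e-2$. The claim is trivial if $J$ is empty or contains $y$, so assume neither is the case.

A product of $n$ consecutive integers is divisible by $n!$. Hence, if $J'$ is $J$ or $J\setminus\{i\}$ for some $i$, then
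\[
 \sum_{j\in J'}v(y-j)\ge\frac{|J|}{p-1}-O(\log X).
\]
On the other hand, for $i\in J$, counting the elements of $J$ congruent to $i$ modulo $p^h$ gives
\[
 \sum_{j\in J\setminus\{i\}}v(i-j)\le\sum_{h\ge1,\ p^h\le X}\Big(\frac{|J|}{p^h}+2\Big)\le\frac{|J|}{p-1}+O(\log X).
\]
So the Lagrange coefficients
\[
 L_i:=\prod_{j\in J\setminus\{i\}}\frac{Q^y-Q^j}{Q^i-Q^j}\qquad(i\in J)
\]
satisfy $v(L_i)\ge-O(\log X)$.

Let $t\in\Zp^*$ and write $t^e=Q^s$. Apply Weierstrass division of $Y^s\in\Zp\llbracket Y-1\rrbracket$ by the distinguished polynomial $\prod_{j\in J}(Y-Q^j)$. The quotient lies in $\Zp\llbracket Y-1\rrbracket$. The remainder has degree less than $|J|$ and takes the value $t^{ej}$ at $Y=Q^j$. Evaluating at $Y=Q^y$ we get
\[
 v\Big(t^{ey}-\sum_{i\in J}L_it^{ei}\Big)\ge\sum_{j\in J}v(Q^y-Q^j)\ge\gamma|I|-O(\log X),
\]
uniformly in $t$. Now multiply by $t^{k'}$ and integrate.
\end{proof}

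\subsection{Chains of moment sequences}\label{sec:chain}

By Lemma~\ref{lem:interp}, if the first $n$ terms of a moment sequence vanish, then the next one has valuation about $\gamma n$ or more. Because of the Euler factors, our auxiliary functions will not give moment sequences. They will give finite chains $s_0,s_1,\ldots$ in which only the combinations $s_i(k)-\lambda p^ks_{i+1}(k)$ are moment sequences. The following result says that, for suitable orders of vanishing, almost the same estimate holds for \emph{every} member of the chain. It is essential that the last member which is required to vanish is included.

\begin{prop}\label{prop:chain}
Let $\lambda\in\Zp$ and $\varepsilon>0$. There are an integer $\nu\ge0$, weights $w_0,\ldots,w_\nu\in(0,1]$ and a number $n_0$ with the following property. Let $n\ge n_0$ be real, and let $s_0,\ldots,s_{\nu+1}\colon\NNo\to\Zp$ be such that for $0\le i\le\nu$:
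\begin{enumerate}
\item $k\mapsto s_i(k)-\lambda p^ks_{i+1}(k)$ is a moment sequence at $p$;
\item $s_i(k)=0$ for all $k<w_in$.
\end{enumerate}
If $0\le i\le\nu$ and $k=w_in$ is an integer, then $v(s_i(k))\ge(\gamma-\varepsilon)k$.
\end{prop}
\begin{proof}
For $\lambda=0$ take $\nu=0$ and $w_0=1$, and apply Lemma~\ref{lem:interp} to the interval of integers $0\le k<n$. From now on let $\lambda\ne0$. Multiplying all weights by one constant only rescales $n$, so we may ignore the requirement $w_i\le1$.

\emph{Step 1: the weights.} Put $\rho:=\gamma/(\gamma+1)$. For an integer $\nu\ge1$ define
\begin{align*}
 A_i&:=\rho^i-\rho^{2\nu-i}&&(-1\le i\le\nu),\\
 \tau_i&:=A_{i-1}-A_i&&(0\le i\le\nu),\\
 w_0&:=\tau_0,\qquad w_i:=\frac{A_{i-1}}{\gamma+1}&&(1\le i\le\nu).
\end{align*}
The $A_i$ decrease strictly to $A_\nu=0$. As $\nu\to\infty$ we have $A_0/\tau_0\to\rho/(1-\rho)=\gamma$. We fix $\nu$ so that
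\begin{equation}\label{eq:nu}
 A_0\ge(\gamma-\varepsilon/2)\,w_0 .
\end{equation}
Since $\rho+\rho^{-1}-2=1/(\gamma(\gamma+1))$, we have $\tau_i-\tau_{i+1}=A_i/(\gamma(\gamma+1))$ for $0\le i<\nu$. Therefore $\tau_0>\tau_1>\dots>\tau_\nu>0$ and
\begin{equation}\label{eq:balance}
 \gamma\,(w_{i+1}+\tau_i-\tau_{i+1})=A_i\qquad(0\le i<\nu).
\end{equation}
For $1\le i\le\nu$ we have $A_i\le\rho A_{i-1}$, which says that $w_i\le\tau_i$. In particular $w_0>w_1>\dots>w_\nu>0$. Implied constants below depend only on $p$, $\lambda$ and $\nu$.

\emph{Step 2: a uniform estimate.} Put $V_i:=\lambda^is_i$ and
\[
 U_i(k):=V_i(k)-p^kV_{i+1}(k)\quad(0\le i<\nu),\qquad U_\nu:=V_\nu .
\]
For $i<\nu$, the function $U_i$ is a moment sequence by (a). Moreover
\begin{equation}\label{eq:telescope}
 V_0(k)=\sum_{j=0}^\nu p^{jk}U_j(k).
\end{equation}
Let $\alpha_i:=\inf_kv(U_i(k))\in[0,\infty]$ and $\Delta:=\max_{0\le i\le\nu}(A_in-\alpha_i)$. We claim that for large $n$
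\begin{equation}\label{eq:claim}
 \Delta\le O(\sqrt n).
\end{equation}
We may assume $\Delta>0$. As $A_\nu=0$, the maximum is attained at some $i<\nu$. Consider the intervals
\[
 I':=\{k\mid 0\le k<w_{i+1}n\},\qquad
 I'':=\{k\mid \tau_{i+1}n+\sqrt n\le k\le\tau_in-\sqrt n\}.
\]
They are disjoint because $w_{i+1}\le\tau_{i+1}$. By \eqref{eq:balance}, their union $I$ satisfies $\gamma|I|\ge A_in-O(\sqrt n)$.

On $I'$ both $V_i$ and $V_{i+1}$ vanish, and so does $U_i$. Let $k\in I''$. Then $k<w_0n$, so $V_0(k)=0$, and \eqref{eq:telescope} gives
\[
 v(U_i(k))\ge\min_{j\ne i}\big((j-i)k+A_jn-\Delta\big).
\]
For $j>i$ we have $A_i-A_j\le(j-i)\tau_{i+1}$, and for $j<i$ we have $A_j-A_i\ge(i-j)\tau_i$. In both cases the definition of $I''$ yields
\[
 (j-i)k+A_jn\ge A_in+|j-i|\sqrt n .
\]
Thus $v(U_i(k))\ge A_in-\Delta+\sqrt n=\alpha_i+\sqrt n$ for all $k\in I$. Lemma~\ref{lem:interp} now shows that
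\[
 \alpha_i\ge\min\big(A_in-O(\sqrt n),\ \alpha_i+\sqrt n\big)-O(\log n).
\]
Since $\alpha_i$ is finite, the second entry cannot be the minimum when $n$ is large. Hence $\alpha_i\ge A_in-O(\sqrt n)$, which is \eqref{eq:claim}.

\emph{Step 3: the first remaining term.} Let $k=w_in$ be an integer. If $i\ge1$, then $k<w_{i-1}n$, so $V_{i-1}(k)=0$ and $V_i(k)=-p^{-k}U_{i-1}(k)$. By \eqref{eq:claim},
\[
 v(V_i(k))\ge A_{i-1}n-k-O(\sqrt n)=\gamma k-O(\sqrt n).
\]
If $i=0$, we use \eqref{eq:telescope}, \eqref{eq:claim}, the inequality $A_0-A_j\le j\tau_0$ and \eqref{eq:nu} to get
\[
 v(V_0(k))\ge\min_j\,(j\tau_0+A_j)\,n-O(\sqrt n)\ge(\gamma-\varepsilon/2)k-O(\sqrt n).
\]
Finally $v(s_i(k))=v(V_i(k))-i\,v(\lambda)$, and the result follows for large $n$.
\end{proof}

\subsection{Construction of a differential equation}\label{sec:ode}

We recall Siegel's lemma.

\begin{lem}[{\cite[Lemma 2.9.1]{BG}}]\label{lem:siegel}
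A system of $E$ homogeneous linear equations in $E'>E$ unknowns, with integer coefficients of absolute value at most $H\ge1$, has a non-zero integer solution whose entries have absolute value at most $(E'H)^{E/(E'-E)}$.
\end{lem}

\begin{prop}\label{prop:ode}
Let $(b_k)$ be a Kummer sequence of any type $\lambda$ whose generating series satisfies $\Rmer(g)>R_0$. Then $F(T)=g(\log T)$ is annihilated by a non-zero operator in $\QQ[T][D]$.
\end{prop}
\begin{proof}
\emph{Step 1: the parameters.} Choose $\phi$ such that $g$ is $\phi$-meromorphic and $R:=|\phi'(0)|>R_0$. After shrinking the disc slightly, we may assume that $\phi$ is holomorphic and $g\circ\phi$ is meromorphic near the closed unit disc. Let $B$ be the maximum of $|\phi|$ on the closed disc. By the definition of $R_0$, there are $P\ge2$ and $\varepsilon>0$ with
\[
 \eta:=\log R+\sum_{p\le P}\Big(\frac1{(p-1)^2}-\varepsilon\Big)\log p>0 .
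\]
For each $p\le P$, Proposition~\ref{prop:chain} for $\lambda_p$ and $\varepsilon$ provides $\nu_p$ and weights $w_{p,0},\ldots,w_{p,\nu_p}$. Put $N:=\prod_{p\le P}p^{\nu_p+1}$, let $\mathcal A$ be the set of positive divisors of $\prod_{p\le P}p^{\nu_p}$, and set
\[
 w(a):=\prod_{p\le P}w_{p,v_p(a)}\in(0,1]\qquad(a\in\mathcal A).
\]
Fix a positive integer $\theta$ with
\begin{equation}\label{eq:theta}
 \eta\theta>NB+2 .
\end{equation}
We will fix an integer $r$ in Step 3 and then let an integer $d$ tend to infinity.

\emph{Step 2: the auxiliary functions.} Given integers $c_{ij}$ for $0\le i\le r$ and $0\le j\le d$, define for each positive divisor $a$ of $N$
\[
 \Theta_a(T):=\sum_{i,j}c_{ij}\,a^i\,T^{jN/a}\,D^iF(T)\in\ZZ\llbracket T-1\rrbracket .
\]
Write $\Theta_a(e^x)=\sum_ks_a(k)x^k/k!$. By Lemma~\ref{lem:F}, for every prime $p$,
\[
 s_a(k)=\sum_{i,j}c_{ij}\int_{\Zp}(at)^i\,(t+jN/a)^k\,d\mu_p(t).
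\]
If $pa$ divides $N$, then substituting $\mu_p=u_p+\lambda_p\,p_*\mu_p$ gives
\begin{equation}\label{eq:chain}
 s_a(k)-\lambda_pp^ks_{pa}(k)=\sum_{i,j}c_{ij}\int_{\Zp^*}(at)^i\,(t+jN/a)^k\,du_p(t).
\end{equation}
Since $p$ divides $N/a$, the translations $t\mapsto t+jN/a$ preserve $\Zp^*$. So the right hand side of \eqref{eq:chain} is a moment sequence at $p$.

\emph{Step 3: choice of the coefficients.} We require that $\Theta_a$ vanish to order at least $\theta d$ at $T=1$ for all $a\in\mathcal A$. These are $|\mathcal A|\theta d$ linear equations with integer coefficients in $(r+1)(d+1)$ unknowns. Choose $0<\sigma<1$ such that $F$ converges near the complex disc $|T-1|\le\sigma$. By Cauchy's inequality, the coefficients of the equations are at most $C_rC^d$, where $C:=2^N\sigma^{-\theta}$ is independent of $r$ and $d$, and $C_r$ is independent of $d$. Fix $r>|\mathcal A|\theta$ so large that
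\[
 \frac{|\mathcal A|\theta}{r+1-|\mathcal A|\theta}\,\log C\le\frac12 .
\]
For all large $d$, Lemma~\ref{lem:siegel} gives a non-zero solution with $|c_{ij}|\le e^d$.

\emph{Step 4: extrapolation.} We claim that for large $d$ all $\Theta_a$ with $a\in\mathcal A$ vanish identically. Suppose not, and choose $a\in\mathcal A$ for which
\[
 n:=\ord_{T=1}(\Theta_a)/w(a)
\]
is minimal. Put $k:=w(a)n$. Then $k\ge\theta d$, and the leading coefficient $\xi:=s_a(k)/k!$ of $\Theta_a$ is a non-zero integer.

Let $p\le P$, and write $a=a'p^h$ with $p\nmid a'$. We apply Proposition~\ref{prop:chain} to the sequences $s_{a'p^i}$ for $0\le i\le\nu_p+1$, with $n':=k/w_{p,h}$ in place of $n$. Condition (a) is \eqref{eq:chain}. Condition (b) follows from the minimality of $n$, because $w_{p,i}\,n'=w(a'p^i)\,n$. Also $n'\ge\theta d$ is large. Since $v_p(k!)\le k/(p-1)$, we obtain
\[
 v_p(\xi)\ge\Big(\frac p{(p-1)^2}-\varepsilon\Big)k-\frac k{p-1}=\Big(\frac1{(p-1)^2}-\varepsilon\Big)k .
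\]
Taking all $p\le P$ together,
\begin{equation}\label{eq:lower}
 |\xi|\,R^k\ge e^{\eta k}\ge e^{\eta\theta d}.
\end{equation}

For an upper bound, choose a polynomial $\omega(z)$ with $\omega(0)=1$ such that $\omega\cdot(g^{(i)}\circ\phi)$ is holomorphic near the closed unit disc for $0\le i\le r$. It does not depend on $d$. The function
\[
 \omega(z)\,\Theta_a(e^{\phi(z)})=\sum_{i,j}c_{ij}\,a^i\,e^{jN\phi(z)/a}\,\omega(z)\,g^{(i)}(\phi(z))
\]
is holomorphic near the closed unit disc, and its Taylor series begins with $\xi\phi'(0)^kz^k$. Cauchy's inequality gives
\[
 |\xi|\,R^k\le C'_r\,(d+1)\,e^{d}\,e^{NBd},
\]
with $C_r'$ independent of $d$. For large $d$ this contradicts \eqref{eq:lower} and \eqref{eq:theta}, which proves the claim. In particular $\Theta_1=0$, that is, the non-zero operator $\sum_{i,j}c_{ij}T^{jN}D^i$ annihilates $F$.
\end{proof}

\subsection{The rigidity theorem}\label{sec:rigid}

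It remains to combine the differential equation with \eqref{eq:trace}. We will use the following theorem of P\'olya.

\begin{thm}[\cite{Pol}]\label{thm:polya}
Let $E\subset\CC$ be a compact set with connected complement and transfinite diameter less than $1$. A series in $\ZZ\llbracket z^{-1}\rrbracket$ which converges near $\infty$ and extends holomorphically to $\CC\setminus E$ is a rational function.
\end{thm}

\begin{prop}\label{prop:rational}
In the situation of Proposition~\ref{prop:ode}, there is $j\ge1$ such that $D^jF\in\QQ(T)$.
\end{prop}
\begin{proof}
Assume $F\ne0$, and let $L=\sum_{i=0}^ra_i(T)D^i\in\QQ(T)[D]$ be the monic operator of least order with $LF=0$. As $F$ has rational coefficients, $L$ also has least order over $\overline\QQ(T)$. Fix embeddings of $\overline\QQ$ into $\CC$ and into each $\CC_p$. Let $\Sigma\subset\CC^*$ be the finite set of non-zero poles of the $a_i$, and put $S:=\{x\in\CC\mid e^x\in\Sigma\}$. This is a closed discrete set. In the variable $x$, the solutions of $L$ form a local system of holomorphic functions on $\CC\setminus S$. Choose a prime $p$ such that no quotient of two elements of $\Sigma$ is a primitive $p$-th root of unity.

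\emph{Step 1: a relation between complex solutions.} On the $p$-adic disc $|T-1|_p<1$, the functions $F(T^p)$ and $F(\zeta T)$, for $\zeta^p=1$ and $\zeta\neq1$, are annihilated by
\[
 \sum_ia_i(T^p)\,p^{-i}D^i\qquad\text{and}\qquad\sum_ia_i(\zeta T)\,D^i
\]
respectively. Let $\tilde L\in\overline\QQ(T)[D]$ be the least common left multiple of these $p$ operators. By \eqref{eq:trace} we have $\tilde LF=0$, so $L$ divides $\tilde L$ on the right. This is an identity of operators over $\overline\QQ(T)$, and we now read it over $\CC$.

Near a generic point, every solution of a least common left multiple is a sum of solutions of the given operators. Indeed, its differential module embeds into the direct sum of theirs, and taking local solutions at an ordinary point is exact. So every local solution $y$ of $L$ can be written as
\begin{equation}\label{eq:decomp}
 y(x)=y_0(px)+\sum_{h=1}^{p-1}y_h(x+2\pi ih/p)
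\end{equation}
with local solutions $y_0,\ldots,y_{p-1}$ of $L$. By analytic continuation, such an expression exists near every point of the connected open set
\[
 \Omega:=\CC\setminus\Big(p^{-1}S\ \cup\ \bigcup_{h=0}^{p-1}(S-2\pi ih/p)\Big).
\]

\emph{Step 2: the variations are polynomials in $x$.} For $s\in\CC$ and a germ of a solution $y$ at a point close to $s$, let $\mathrm{var}_s\,y$ be the continuation of $y$ along a small circle around $s$, minus $y$. It is zero if $s\notin S$. Let $W$ be the local system on $\CC\setminus S$ spanned by the analytic continuations of all variations of all solutions.

Let $s\in S$. By the choice of $p$, the points $s+2\pi ih/p$ with $1\le h\le p-1$ are not in $S$. So all terms of the sum over $h$ in \eqref{eq:decomp} are holomorphic at $s$, and
\[
 (\mathrm{var}_s\,y)(x)=(\mathrm{var}_{ps}\,y_0)(px).
\]
Hence, on $\Omega$, the system $W$ is contained in the local system $[p]^*W$ of the germs $w(px)$ with $w$ in $W$. The two have the same rank, so
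\begin{equation}\label{eq:W}
 W=[p]^*W\quad\text{on }\Omega .
\end{equation}
Let $S_W\subseteq S$ be the set of points $s$ such that some germ of $W$ close to $s$ does not extend holomorphically to $s$. By \eqref{eq:W}, $S_W$ is stable under $s\mapsto s/p$. Since $S$ is closed and discrete, this forces $S_W\subseteq\{0\}$. But $S_W$ is also stable under translation by $2\pi i$, so it is empty.

Thus $W$ is a finite-dimensional space of entire functions, and it is stable under $w(x)\mapsto w(px)$. If $\chi$ is the characteristic polynomial of this endomorphism, then the coefficient of $x^n$ in any $w\in W$ vanishes unless $\chi(p^n)=0$. So there is $j\ge1$ with $D^jW=0$.

\emph{Step 3: rationality.} The series $g$ is a solution of $L$ which is holomorphic at $0$. By Step 2, all variations of all continuations of $g^{(j)}$ vanish. Loops around single points of $S$ generate the fundamental group of $\CC\setminus S$, so $g^{(j)}$ extends to a single-valued holomorphic function on $\CC\setminus S$. Therefore $D^jF=g^{(j)}(\log T)$ extends holomorphically to the complement of $(-\infty,0]\cup(\Sigma\setminus\{1\})$. In the variable $z=1/(T-1)$, it is a series in $\ZZ\llbracket z^{-1}\rrbracket$ which is holomorphic outside the union of $[-1,0]$ and a finite set. That union has transfinite diameter $1/4$, and Theorem~\ref{thm:polya} applies.
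\end{proof}

We can now prove the arithmetic result on which the rest of the paper depends.

\begin{thm}\label{thm:rigid}
Let $(b_k)_{k\ge0}$ be a Kummer sequence of type $\lambda$ whose generating series satisfies $\Rmer(g)>R_0$. This holds, for example, if
\[
 \limsup_{k\to\infty}|b_k/k!|^{1/k}<1/R_0 .
\]
\begin{enumerate}
\item If $\lambda_p\ne0$ for all $p$, then $b_k=0$ for all $k$.
\item If $\lambda_p=0$ for all $p$, then there are $\alpha,\beta\in\ZZ$ with $b_k=\alpha+(-1)^k\beta$ for all $k$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:rational}, $H:=D^jF$ is rational for some $j\ge1$. Applying $D^j$ to \eqref{eq:trace} gives, for every $p$, the identity of rational functions
\begin{equation}\label{eq:traceH}
 \sum_{\zeta^p=1}H(\zeta T)=p^{j+1}\lambda_pH(T^p).
\end{equation}
Let $Z\subset\overline\QQ^*$ be the set of non-zero poles of $H$, so that $1\notin Z$. We first show that $Z$ is empty.

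In case (a), every $p$-th root of an element $s\in Z$ is a pole of the right hand side of \eqref{eq:traceH}. So some $p$-th root of $s$ lies in $Z$. As $Z$ is finite, the $p$-th power map permutes $Z$, and the elements of $Z$ are roots of unity of order prime to $p$. This holds for all $p$, so $Z$ is empty. In case (b), if $s\in Z$ and $p$ is large, then only the term $\zeta=1$ on the left of \eqref{eq:traceH} has a pole at $s$. This is impossible, because the right hand side is zero.

Hence $H=\sum_{n\in\ZZ}h_nT^n$ is a Laurent polynomial, and \eqref{eq:traceH} says that $h_{pn}=p^j\lambda_ph_n$ for all $n$ and $p$. In case (a), a non-zero $h_n$ with $n\ne0$ would produce infinitely many non-zero coefficients, and $h_0=0$ because $p^j\lambda_p\ne1$. So $b_k=0$ for $k\ge j$. In case (b) we get $H=h_1T+h_{-1}T^{-1}$, with $h_{\pm1}\in\ZZ$ since $H\in\ZZ\llbracket T-1\rrbracket$. So $b_k=\alpha+(-1)^k\beta$ for $k\ge j$. In both cases the formula extends to all $k\ge0$, because a measure on $\Zp^*$ is determined by a tail of its moments and $1-\lambda_pp^k\ne0$.
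\end{proof}

\subsection{The groups of Naumann and Sprang}\label{sec:moduli}

Fix an integer $m\ge1$. The following groups were introduced in \cite[Defs.~2.4.1 and 2.4.6]{NS}.

\begin{defin}
Consider sequences of integers $(b_k)_{k\ge2m}$ with $b_k=0$ for odd $k$. Such a sequence lies in $\Momeul$ if for every $p$ there is a measure on $\Zp^*/\{\pm1\}$ whose $k$-th moment is $(1-p^{k-1})b_k$ for all even $k\ge2m$. It lies in $\Momzero$ if for every $p$ there is a measure on $\Zp^*/\{\pm1\}$ of total mass zero whose $k$-th moment is $b_k$ for all even $k\ge2m$.
\end{defin}

\begin{cor}\label{cor:mom}
Let $b$ be a non-zero element of $\Momeul$ or of $\Momzero$, and put $g_b:=\sum_{k\ge2m}b_kx^k/k!$. Then the derivative $g_b'$ satisfies $\Rmer(g_b')\le R_0$. In particular
\[
 \limsup_{k\to\infty}|b_k/k!|^{1/k}\ge1/R_0 .
\]
\end{cor}
\begin{proof}
A measure $\mu$ on $\Zp^*/\{\pm1\}$ defines a measure on $\Zp^*$ by
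\[
 h\longmapsto\int t^{2m}\big(h(t)+h(-t)\big)\,d\mu(t).
\]
This shows that $(2b_{k+2m})_{k\ge0}$ is a Kummer sequence, of type $(p^{2m-1})_p$ in the first case and of type $0$ in the second. Its generating series is $2g_b^{(2m)}$. Suppose that $\Rmer(g_b')>R_0$, so that Theorem~\ref{thm:rigid} applies. In the first case it gives $b=0$. In the second case it shows that $b_k$ is constant for even $k$. The total mass is the $p$-adic limit of $b_{(p-1)p^n}$ as $n\to\infty$, so this constant is zero.
\end{proof}

To see that the bound is attained, we need the size of the moduli in the congruences of \cite{NS}. They turn out to be Minkowski's numbers
\[
 M(n):=\prod_pp^{\,\sum_{j\ge0}\lfloor n/(p^j(p-1))\rfloor}.
\]
For example $M(0)=1$, $M(2)=24$ and $M(4)=5760$.

\begin{thm}[{\cite[Thms.~2.4.4 and 2.4.9]{NS}}]\label{thm:NS}
\leavevmode
\begin{enumerate}
\item There is an isomorphism $\ZZ^\NNo\to\Momeul$, $(l_n)\mapsto(b_k)$, such that $b_{2m+2n}-M(2n)\,l_n$ is a fixed integral linear combination of $l_0,\ldots,l_{n-1}$ for each $n\ge0$.
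\item There is a bijection $\Psi\colon\widehat\ZZ\times\ZZ^{\NN_{\ge2}}\to\Momzerofour$, $(\ell_n)_{n\ge1}\mapsto(q_k)$, with $\Psi(0)=0$ and $0\le q_{2n}-M(2n)\,\ell_n<M(2n)$ for all $n\ge2$.
\end{enumerate}
\end{thm}

In \cite{NS} the $p$-part of the modulus is written as that of $\prod_{i\ge1}(p^i!)^{a_i}$, where $\lfloor2n/(p-1)\rfloor=\sum_{i\ge1}a_ip^{i-1}$ is the expansion to the base $p$. This agrees with the statement above, since
\[
 \sum_{i\ge1}a_i\,\frac{p^i-1}{p-1}=\sum_{j\ge0}\Big\lfloor\frac{2n}{p^j(p-1)}\Big\rfloor=v_p(M(2n)).
\]
The growth of $M(n)$ is known \cite{Kat}. We include the short proof.

\begin{lem}\label{lem:mink}
We have $\lim_{n\to\infty}(M(n)/n!)^{1/n}=1/R_0$.
\end{lem}
\begin{proof}
Put
\[
 e_p:=v_p(M(n)/n!)=\sum_{j\ge0}\Big(\Big\lfloor\frac n{p^j(p-1)}\Big\rfloor-\Big\lfloor\frac n{p^{j+1}}\Big\rfloor\Big)\ge0 .
\]
For $p\le\sqrt n+1$, removing the floors gives $e_p\log p=n\log p/(p-1)^2+O(\log n)$. For larger $p$ we have $e_p=\lfloor n/(p-1)\rfloor-\lfloor n/p\rfloor$, which is zero if $p>n+1$. By comparison with a telescoping sum, these $e_p$ add up to at most $\sqrt n$. Hence
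\[
 \log\frac{M(n)}{n!}=n\sum_{p\le\sqrt n+1}\frac{\log p}{(p-1)^2}+O(\sqrt n\log n).\qedhere
\]
\end{proof}

\section{Topological applications}

\subsection{$\Einf$-Spin and $\Einf$-String orientations of KO}\label{sec:KO}

We treat the two cases together, and write
\[
 \Or_1:=\pi_0\Einf(\MSpin,\KO),\qquad \Or_2:=\pi_0\Einf(\MString,\KO).
\]
For $m\in\{1,2\}$, the characteristic map of \cite[Def.~5.11]{AHR} attaches a sequence of rational numbers $b(f)=(b_k(f))_{k\ge2m}$ to each $f\in\Or_m$. We denote the Atiyah--Bott--Shapiro orientation and its restriction to $\MString$ by $\hat A$. It has $b_k(\hat A)=-B_k/2k$, where $B_k$ is the $k$-th Bernoulli number. The topological input we need is the following.

\begin{thm}[{\cite[Thm.~6.1]{AHR}, in the form of \cite[\S3.1]{NS}}]\label{thm:AHR}
For $m\in\{1,2\}$, the map $f\mapsto b(f)-b(\hat A)$ is a bijection from $\Or_m$ to $\Momeul$.
\end{thm}

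The \emph{characteristic series} of $f\in\Or_m$ is
\[
 K_f(x):=\exp\Big(2\sum_{k\ge2m}b_k(f)\frac{x^k}{k!}\Big).
\]
For $m=1$ we have $K_{\hat A}=(x/2)/\sinh(x/2)$. For $m=2$ this is multiplied by $e^{x^2/24}$, a factor which does not change the genus of a String manifold. In both cases $K_{\hat A}$ is meromorphic on $\CC$ and $R(K_{\hat A})=2\pi$.

\begin{thm}\label{thm:rigidKO}
Let $m\in\{1,2\}$ and $f,f'\in\Or_m$.
\begin{enumerate}
\item If $\Rmer(K_f/K_{f'})>R_0$, then $f=f'$.
\item If $\Rmer(K_f)>R_0$, in particular if $R(K_f)>R_0$, then $f=\hat A$.
\item If $f\ne\hat A$ and $K_f$ converges for $|x|<R_0$, then $K_f$ has no meromorphic continuation across any point of the circle $|x|=R_0$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The sequence $b:=b(f)-b(f')$ lies in $\Momeul$, and $2g_b'$ is the logarithmic derivative of $K_f/K_{f'}$. If the quotient is $\phi$-meromorphic, then so is $g_b'$. Hence $b=0$ by Corollary~\ref{cor:mom}, and $f=f'$ by Theorem~\ref{thm:AHR}.

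(b) The series $K_{\hat A}$ is $\phi$-meromorphic for every $\phi$, so (a) applies with $f'=\hat A$.

(c) Otherwise $K_f$ is meromorphic on the union of the disc $|x|<R_0$ and a small disc around a boundary point. This domain is simply connected and strictly contains the first disc. By the Schwarz lemma, its Riemann map $\phi$ with $\phi(0)=0$ satisfies $|\phi'(0)|>R_0$. This contradicts (b).
\end{proof}

For a sequence $\ell$ whose terms $\ell_n$ are integers for large $n$, put
\[
 \Lambda(\ell):=\max\Big(1,\ \limsup_{n\to\infty}|\ell_n|^{1/2n}\Big)\in[1,\infty].
\]
We arrive at the refinement of \cite[Thm.~3.1.3]{NS} stated in the introduction.

\begin{thm}\label{thm:main}
For $m\in\{1,2\}$ there is a bijection
\[
 \ZZ^\NNo\xrightarrow{\ \cong\ }\Or_m,\qquad\ell\longmapsto f_\ell,
\]
such that $f_0=\hat A$ and
\[
 R(K_{f_\ell})=R_0/\Lambda(\ell)\qquad\text{for all }\ell\ne0 .
\]
In particular, the set of radii of convergence of $\Einf$-Spin (resp.\ $\Einf$-String) orientations of $\KO$ is $[0,R_0]\cup\{2\pi\}$. The value $2\pi$ is taken only by $\hat A$, and every other value is taken by continuum many orientations.
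\end{thm}
\begin{proof}
Let $a_n(f)$ be the coefficient of $x^{2m+2n}$ in the even series $K_f-K_{\hat A}$. It is the sum of $2b_{2m+2n}(f)/(2m+2n)!$ and a polynomial in the earlier $b_k(f)$. By Theorem~\ref{thm:AHR} and Theorem~\ref{thm:NS}(a), giving an element of $\Or_m$ amounts to choosing $a_0,a_1,\ldots$ successively. The possible values of $a_n$ form a coset, depending on the earlier choices, of $\delta_n\ZZ$ in $\QQ$, where
\[
 \delta_n:=\frac{2M(2n)}{(2m+2n)!}.
\]
Such a coset meets each half-open interval of length $\delta_n$ exactly once. So for each $\ell\in\ZZ^\NNo$ there is a unique $f_\ell$ with
\begin{equation}\label{eq:round}
 (\ell_n-\tfrac12)\,\delta_n\le a_n(f_\ell)<(\ell_n+\tfrac12)\,\delta_n\qquad(n\ge0).
\end{equation}
The map $\ell\mapsto f_\ell$ is a bijection, and $f_0=\hat A$.

By Lemma~\ref{lem:mink} we have $\delta_n^{1/2n}\to1/R_0$. So \eqref{eq:round} gives
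\[
 \limsup_{n\to\infty}|a_n(f_\ell)|^{1/2n}\le\Lambda(\ell)/R_0,
\]
with equality if $\Lambda(\ell)>1$. As $R(K_{\hat A})=2\pi>R_0$, it follows that $R(K_{f_\ell})\ge R_0/\Lambda(\ell)$, again with equality if $\Lambda(\ell)>1$. If $\Lambda(\ell)=1$ and $\ell\ne0$, the opposite inequality is Theorem~\ref{thm:rigidKO}(b). Finally, $\Lambda$ takes each value in $[1,\infty]$ on continuum many sequences.
\end{proof}

\begin{rem}
The bijection is effectively computable, like that of \cite{NS}. Unlike theirs, it is defined by rounding, and we do not claim that it respects the group structure. If $\ell$ has infinitely many non-zero terms, the formula for the radius follows from \eqref{eq:round} alone. For a non-zero $\ell$ of finite support, it says that always choosing the nearest admissible coefficient can never keep the error exponentially smaller than $\delta_n$. This is where Theorem~\ref{thm:rigid} is needed.
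\end{rem}

\subsection{Values on complex projective spaces}\label{sec:CP}

For $f\in\Or_1$, the series $K_f$ defines a rational genus of oriented manifolds, which we also denote by $f$. The number $f(\mathbb{CP}^n)$ is the coefficient of $x^n$ in $K_f^{n+1}$. By Lagrange inversion, the logarithm of the genus,
\[
 \log_f(y):=\sum_{n\ge0}f(\mathbb{CP}^n)\frac{y^{n+1}}{n+1},
\]
is the compositional inverse of $x/K_f(x)$. We did not require $\phi$ to be injective in the definition of $\Rmer$, and this lets us restate rigidity in terms of the values of the genus.

\begin{thm}\label{thm:CP}
Every $\Einf$-Spin orientation $f\ne\hat A$ of $\KO$ satisfies
\[
 \limsup_{n\to\infty}|f(\mathbb{CP}^n)|^{1/n}\ge1/R_0,
\]
and equality holds for continuum many $f$.
\end{thm}
\begin{proof}
If the inequality fails, then $\log_f$ converges for $|y|<R$ with some $R>R_0$. Put $\phi(z):=\log_f(Rz)$. Then $\phi'(0)=R$, and $K_f(\phi(z))=\phi(z)/(Rz)$ is holomorphic on the unit disc. So $f=\hat A$ by Theorem~\ref{thm:rigidKO}(b).

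For the second claim we use the notation of the proof of Theorem~\ref{thm:main}. The genus vanishes on $\mathbb{CP}^n$ for odd $n$, and $f(\mathbb{CP}^{2n+2})$ is the sum of $(2n+3)a_n(f)$ and a polynomial in $a_0(f),\ldots,a_{n-1}(f)$. So at each step at least two admissible choices of $a_n$ give $|f(\mathbb{CP}^{2n+2})|\le(2n+3)\delta_n$. This yields continuum many $f$ for which the upper limit is at most $1/R_0$. By the first part, equality holds for all of them other than $\hat A$.
\end{proof}

\subsection{$\Einf$-String orientations of tmf}\label{sec:tmf}

Let $\Or_\tmf$ be the quotient of $\pi_0\Einf(\MString,\tmf)$ by the action of the torsion subgroup of $[bstring,gl_1(\tmf)]$. An element of $\Or_\tmf$ is determined by its characteristic sequence of rational modular forms \cite[Prop.~5.19]{AHR}. Let $G_k$ be the Eisenstein series of weight $k$ with constant term $-B_k/2k$, with $G_k=0$ for odd $k$.

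\begin{thm}[{\cite[Thm.~12.1]{AHR}, \cite[Thm.~3.2.6]{NS}}]\label{thm:NStmf}
The characteristic sequences of the elements of $\Or_\tmf$ are exactly the sequences $((1+q_k)G_k)_{k\ge4}$ with $q\in\Momzerofour$. The Witten genus corresponds to $q=0$.
\end{thm}

Evaluation at the cusp is an $\Einf$-map $\tmf\to\KO$ \cite[Thm.~A.8]{HL}. It induces a map $\Or_\tmf\to\Or_2$, see \cite[\S3.3]{NS}. For $f\in\Or_\tmf$ we write $b_k(f)$ and $K_f$ for the invariants of its image. Thus
\begin{equation}\label{eq:cusp}
 b_k(f)=-(1+q_k)\frac{B_k}{2k}\qquad(k\ge4).
\end{equation}

\begin{thm}\label{thm:tmf}
There is a bijection
\[
 \widehat\ZZ\times\ZZ^{\NN_{\ge2}}\xrightarrow{\ \cong\ }\Or_\tmf,\qquad\ell\longmapsto f_\ell,
\]
such that $f_0$ is the Witten genus and
\[
 \limsup_{k\to\infty}\left|\frac{b_k(f_\ell)}{(k!)^2}\right|^{1/k}=\frac{\Lambda(\ell)}{2\pi R_0}\qquad\text{for all }\ell\ne0 .
\]
In particular, the Witten genus is the only element $f$ of $\Or_\tmf$ for which $K_f$ has a positive radius of convergence. For the other elements, the upper limit takes exactly the values in $[1/(2\pi R_0),\infty]$, each of them continuum many times.
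\end{thm}
\begin{proof}
Let $f_\ell$ correspond to $q=\Psi(\ell)$ under Theorem~\ref{thm:NStmf}, with $\Psi$ as in Theorem~\ref{thm:NS}(b). That result and Lemma~\ref{lem:mink} give
\[
 \limsup_{k\to\infty}|q_k/k!|^{1/k}\le\Lambda(\ell)/R_0,
\]
with equality if $\Lambda(\ell)>1$. If $\Lambda(\ell)=1$ and $\ell\ne0$, then $q\neq0$, and equality follows from Corollary~\ref{cor:mom}. Replacing $q_k$ by $1+q_k$ does not change this upper limit. Euler's formula for $\zeta(k)$ shows that $|B_k/k!|^{1/k}\to1/(2\pi)$ along even $k$, so the asserted formula follows from \eqref{eq:cusp}. For $\ell\ne0$ it implies that $\log K_{f_\ell}$, and hence $K_{f_\ell}$, has radius of convergence zero. For $\ell=0$ we have $K_{f_0}=K_{\hat A}$.
\end{proof}

\begin{cor}
If an $\Einf$-String orientation of $\KO$ lifts to $\tmf$ and its characteristic series has a positive radius of convergence, then it is $\hat A$.\qed
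\end{cor}

\begin{rem}
Our bounds are optimal on the exponential scale, and we have not addressed finer scales. For example, we do not know whether a non-zero element of $\Momeul$ can satisfy $b_{2m+2n}=o(M(2n))$.
\end{rem}

\end{document}
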